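\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Fp}{\mathbf{F}}
\newcommand{\Fb}{\bar{\mathbf{F}}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\ut}{\boldsymbol{t}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\frob}{Fr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Joint independence of the zeros]{Unit roots, monodromy and zeta
functions of algebraic curves: joint independence of the zeros}
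\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kowalski proved that the zeros of the zeta functions of $k$ curves taken at
random in the family $y^2=f(x)(x-t)$ over $\Fp_q$ are jointly independent when
$k=o(\sqrt{\log q})$. We extend the range of $k$ to a power of $q$. If the
characteristic exceeds twice the genus and a set of parameters of density zero
is discarded, this power does not depend on the genus: one may take
$k=o(q^{1/6})$ in fixed characteristic, and $k=o(q^{1/10})$ uniformly over all
non-prime fields. The proof bounds the number of pairs of fibres with the same
zeta function by means of the product of their $p$-adic unit roots.
\end{abstract}

\maketitle

\section{Introduction}

The analysis of the Chebyshev bias by Rubinstein and Sarnak~\cite{RS} uses the
hypothesis that the non-negative ordinates of the zeros of all primitive
Dirichlet $L$-functions, taken together, are linearly independent over $\Qq$.
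Kowalski~\cite{K2} raised the corresponding question for the fibres of a family
of curves over a finite field, and answered it for a few fibres at a time. Our
aim is to treat as many fibres simultaneously as we can.

Throughout, $g\geq 2$ is an integer, $f\in\Zz[X]$ is monic and squarefree of
degree $2g$, $p$ is an odd prime not dividing the discriminant of $f$, and
$q=p^n$. Let $U/\Fp_p$ be the complement of the zeros of $f$ in the affine line.
For $t\in U(\Fp_q)$, let $C_t$ be the smooth projective curve of genus $g$ with
affine equation
$$
y^2=f(x)(x-t),
$$
and let $P_t\in\Zz[T]$ be the monic characteristic polynomial of its Frobenius.
Write the roots of $P_t$ as $\sqrt{q}\,e^{\pm 2i\pi\theta_{t,j}}$,
$1\leq j\leq g$. For $\ut=(t_1,\ldots,t_k)\in U(\Fp_q)^k$, let $r(\ut)\leq gk$
be the rank of the multiplicative group generated by the numbers
$\alpha/\sqrt{q}$, where $\alpha$ runs over the roots of $P_{t_1}\cdots P_{t_k}$.
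We call $\ut$ \emph{independent} if $r(\ut)=gk$, that is, if $1$ and the $gk$
angles $\theta_{t_i,j}$ are linearly independent over $\Qq$. Otherwise $\ut$ is
\emph{dependent}.

The main theorem of Kowalski~\cite[Th.~1.3]{K2} gives
\begin{equation}\label{eq-kow}
|\{\ut\in U(\Fp_q)^k\mid \ut\text{ is dependent}\}|
\ll c^k q^{k-1/(29kg^2)}\log q,
\end{equation}
with $c$ depending on $g$. This is of use for $k=o(\sqrt{\log q})$. The method
has since been carried over to other families by Cha, Fiorilli and
Jouve~\cite{CFJ}, by Perret-Gentil~\cite{PG}, and by Bailleul, Devin, Keliher
and Li~\cite{BDKL}. We know of no published improvement of the dependency on $k$
in~(\ref{eq-kow}).

Let $K_t$ be the splitting field of $P_t$. We call $t$ \emph{regular} if
$\Gal(K_t/\Qq)$ is the full group $W_{2g}$ of signed permutations, of order
$2^gg!$, and we write $R_q\subset U(\Fp_q)$ for the set of regular parameters.
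By~\cite[Th.~8.1]{K1} (see also~\cite[\S 3]{K2}),
\begin{equation}\label{eq-regular}
|U(\Fp_q)\setminus R_q|\ll q^{1-1/\gamma}\log q,\qquad \gamma=4g^2+2g+4 .
\end{equation}
The family is \emph{generically ordinary} if one of its geometric fibres is
ordinary. We will see in Lemma~\ref{lm-hasse} that \emph{this always holds if
$p>2g$}. Put
$$
\Delta=
\begin{cases}
p^{\lfloor n/3\rfloor}&\text{if $n\geq 3$ and the family is generically ordinary,}\\
p^{1/2}&\text{if $n=2$ and the family is generically ordinary,}\\
q^{1/(2g+1)}&\text{otherwise.}
\end{cases}
$$
Thus $\Delta\geq q^{1/(2g+1)}$ always. In the first two cases
$\Delta\geq q^{1/5}$, and $\Delta$ has order of magnitude $q^{1/3}$ if $p$ is
fixed.

\begin{theorem}\label{th-main}
For all $q$ and all $k\geq 1$, we have
\begin{align}
|\{\ut\in R_q^k\mid \ut\text{ is dependent}\}|&\ll k^2q^k\Delta^{-1},
\label{eq-main1}\\
|\{\ut\in U(\Fp_q)^k\mid \ut\text{ is dependent}\}|&\ll kq^{k-1/\gamma}\log q,
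\label{eq-main2}\\
\frac{1}{q^k}\sum_{\ut\in U(\Fp_q)^k}\Bigl(1-\frac{r(\ut)}{gk}\Bigr)
&\ll q^{-1/\gamma}\log q+k\Delta^{-1},
\label{eq-main3}
\end{align}
where $\gamma=4g^2+2g+4$ and the implied constants depend only on $g$.
\end{theorem}

The estimate~(\ref{eq-main2}) removes $k$ from the exponent of the saving
in~(\ref{eq-kow}), and replaces $c^k$ by $k$. What remains is the cost of asking
that each coordinate be regular. Once this is granted, (\ref{eq-main1}) gives
joint independence for almost all tuples of length $k=o(\Delta^{1/2})$.
By~(\ref{eq-main3}), the rank of almost all tuples stays asymptotically maximal
for $k=o(\Delta)$. For the family as a whole, we obtain the following.

\begin{corollary}\label{cor-set}
If $q$ is large enough in terms of $g$, there is an independent tuple in
$U(\Fp_q)$ of length $\gg\Delta$, the implied constant depending only on $g$.
\end{corollary}

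These statements come from an estimate for
$$
I(q)=|\{(t,s)\in U(\Fp_q)^2\mid P_t=P_s\}|,
$$
which is the number of pairs of fibres whose Jacobians are isogenous over
$\Fp_q$.

\begin{theorem}\label{th-pairs}
We have $I(q)\ll q^2\Delta^{-1}$, the implied constant depending only on $g$.
\end{theorem}

\begin{remark}
Tuples with two equal coordinates are dependent, so almost all $k$-tuples can be
independent only if $k=o(q^{1/2})$. There are about $q^{g(g+1)/4}$ isogeny
classes in dimension $g$, and heuristics in the style of Shankar and
Tsimerman~\cite{ST} suggest that Theorems~\ref{th-main} and~\ref{th-pairs} hold
with $\Delta=q^{1-\varepsilon}$. We do not prove this. Nor do we obtain an
exponent independent of $g$ over prime fields, or for the set
in~(\ref{eq-regular}).
\end{remark}

Kowalski also considers $\Qq$-linear relations among the roots. The statement
in~\cite[Th.~1.3]{K2} that there are usually none needs a correction for
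$k\geq 2$: the $k$ traces of Frobenius are integers, so they always satisfy at
least $k-1$ independent relations. These are usually the only ones.

\begin{proposition}\label{pr-add}
For all but $O(k^2q^{k-1/\gamma}\log q)$ tuples $\ut\in U(\Fp_q)^k$, every
$\Qq$-linear relation among the roots of $P_{t_1},\ldots,P_{t_k}$ has
coefficients which are constant on the roots of each $P_{t_i}$. The implied
constant depends only on $g$.
\end{proposition}

The proofs start from the observation that the compositum of the fields
$K_{t_i}$ need not have maximal degree. It is enough that they be pairwise
distinct, and this reduces everything to $I(q)$ (Section~\ref{sec-alg}).
Reduction modulo primes $\ell\neq p$ gives the exponent $1/(2g+1)$
(Section~\ref{sec-ell}). To do better we use the product $u_t$ of the $p$-adic
unit roots of $P_t$. It is the value at Frobenius of an \emph{abelian}
character, so the dimension of the symplectic group does not enter the error
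terms.

This character is wildly ramified. For elliptic curves it defines the Igusa
tower, whose ramification is classical~\cite[Ch.~12]{KM}. For a fixed family,
the growth of its conductors is a case of a theorem of Kramer-Miller~\cite{Kr},
which builds on the logarithmic decay of Dwork and Sperber~\cite{DS}. In
Sections~\ref{sec-hasse} and~\ref{sec-unit} we follow their method to get
explicit constants, and we bound the index of the monodromy group uniformly in
$p$. For $q=p^2$ the Riemann Hypothesis for these characters gives nothing, and
in Section~\ref{sec-pairs} we use a form of Stepanov's method instead. As in
Heath-Brown's work~\cite{HB}, it is applied to a polynomial which satisfies a
differential equation.

\medskip
\textbf{Notation.} All implied constants depend only on $g$. We write $\Fb$ for
an algebraic closure of $\Fp_p$, $\bar{X}$ for the base change to $\Fb$ of a
variety $X$, and $\frob_t$ for the geometric Frobenius class at $t$ relative to
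$\Fp_q$. We put $\nu=(p-1)/2$. The coefficient of $x^j$ in $G$ is $[x^j]G$, and
$A^{-T}$ is the inverse of the transpose $A^T$ of a matrix $A$.

\section{A criterion for joint independence}\label{sec-alg}

We use Girstmair's method~\cite{Gi}, as in~\cite[\S 2]{K2}. Write
$P_t(T)=T^gP_t^+(T+q/T)$ with $P_t^+\in\Zz[T]$ monic of degree $g$, and let
$K_t^+$ be the splitting field of $P_t^+$. For regular $t$ it has Galois group
$\mathfrak{S}_g$.

\begin{lemma}\label{lm-crit}
Let $\ut\in R_q^k$ be such that the fields $K_{t_i}$ are pairwise distinct.
Then $\ut$ is independent. If the fields $K_{t_i}^+$ are also pairwise distinct,
then the conclusion of Proposition~\ref{pr-add} holds for $\ut$.
\end{lemma}

\begin{proof}
For regular $t$, consider the permutation representation of
$\Gal(\bar{\Qq}/\Qq)$ over $\Qq$ with basis $(e_\alpha)$ indexed by the roots of
$P_t$. By~\cite[Lemma~2.1]{K2} it is a sum $\mathbf{1}\oplus V_t^+\oplus V_t^-$
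of irreducible representations. Here $V_t^-$ is spanned by the
$e_\alpha-e_{\bar\alpha}$, and is a faithful representation of $\Gal(K_t/\Qq)$
of dimension $g$. The space $V_t^+$ is spanned by the differences of the
$e_\alpha+e_{\bar\alpha}$, and is a faithful representation of
$\Gal(K_t^+/\Qq)$ of dimension $g-1$.

The $V_{t_i}^-$ have distinct kernels, so they are pairwise non-isomorphic.
Hence the kernel of the equivariant map
$$
\bigoplus_{i}V_{t_i}^-\longrightarrow\bar{\Qq}^\times\otimes\Qq,\qquad
e_\alpha-e_{\bar\alpha}\longmapsto \alpha/\bar\alpha=(\alpha/\sqrt{q})^2,
$$
is the sum of some of the $V_{t_i}^-$. If it contained $V_t^-$, every root of
$P_t$ would be $\sqrt{q}$ times a root of unity, and $K_t/\Qq$ would be abelian.
As $W_{2g}$ is not abelian, the map is injective, and $r(\ut)=gk$.

Under the second assumption, all the $V_{t_i}^{\pm}$ are non-trivial and
pairwise non-isomorphic. None of them is killed by $e_\alpha\mapsto\alpha$,
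since $P_{t_i}$ and $P_{t_i}^+$ have distinct roots. So the space of linear
relations lies in the sum of the $k$ trivial representations.
\end{proof}

\begin{lemma}\label{lm-fields}
The number of pairs $(t,s)\in R_q^2$ with $K_t=K_s$ is $\ll I(q)$.
\end{lemma}

\begin{proof}
Fix a field $K$ of degree $2^gg!$, and let $\alpha$ be a root of some $P_t$ with
$K_t=K$. Then $\alpha$ is a unit away from $p$. For $v\mid p$, the ratio
$v(\alpha)/v(q)$ is a slope of an abelian variety of dimension $g$, hence a
rational number in $[0,1]$ with denominator at most $2g$. This leaves $O(1)$
possibilities for the ideal $(\alpha)$. The quotient of two such numbers
$\alpha$ with the same ideal is a unit all of whose conjugates have modulus $1$,
so it is one of the $O(1)$ roots of unity of $K$. Since $P_t$ is irreducible,
only $O(1)$ polynomials $P_t$ have splitting field $K$. The lemma follows by
Cauchy's inequality.
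\end{proof}

\section{Reduction modulo auxiliary primes}\label{sec-ell}

Let $m$ be a prime $\ell\nmid 6p$, or a product of two distinct such primes. The
first cohomology of the family modulo $m$ is a tamely ramified lisse sheaf on
$U$ \cite[Lemma~10.1.12]{KS}. Its geometric monodromy group is
$G_m=Sp(2g,\Zz/m\Zz)$, by the theorem of J-K.~Yu (see~\cite{Ha}) and Goursat's
lemma. The classes $\frob_t$ lie in the coset $X_m$ of symplectic similitudes
with multiplier $q$.

The next lemma is a standard form of the Chebotarev theorem; compare~\cite{MS}.

\begin{lemma}\label{lm-cheb}
If $\phi$ is a function on $X_m$ which depends only on the characteristic
polynomial, then
$$
\Bigl|\sum_{t\in U(\Fp_q)}\phi(\frob_t)
-\frac{|U(\Fp_q)|}{|X_m|}\sum_{x\in X_m}\phi(x)\Bigr|
\leq 2g\sqrt{q}\,\Bigl(\sum_{x\in X_m}|\phi(x)|^2\Bigr)^{1/2}.
$$
\end{lemma}

\begin{proof}
The group generated by $X_m$ is a cyclic extension of $G_m$. For each
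irreducible representation of $G_m$ which extends to it, choose one extension
$\pi$, extending the trivial representation trivially. By Clifford theory, the
functions $\Tr\pi$ form an orthonormal basis of the conjugacy-invariant
functions on $X_m$, for the uniform probability measure. For non-trivial $\pi$,
tameness and the Riemann Hypothesis give
$|\sum_t\Tr\pi(\frob_t)|\leq(2g-1)(\dim\pi)\sqrt{q}$. Expand $\phi$ in this
basis, and use Cauchy's inequality with $\sum_\pi(\dim\pi)^2\leq|X_m|$.
\end{proof}

We also need~\cite[Th.~3.5]{Ch}: for every monic $Q\in\Fp_\ell[T]$ of degree
$g$, the number of elements of $X_\ell$ with characteristic polynomial
$T^gQ(T+q/T)$ is
\begin{equation}\label{eq-count}
\ell^{2g^2}(1+O(\ell^{-1})).
\end{equation}

\begin{proposition}\label{pr-ell}
\emph{(1)} We have $I(q)\ll q^{2-1/(2g+1)}$.

\emph{(2)} The number of $(t,s)\in R_q^2$ with $K_t^+=K_s^+$ is
$\ll q^{2-1/\gamma}\log q$.
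\end{proposition}

\begin{proof}
We may assume that $q$ is large in terms of $g$.

(1) Let $I_\ell\geq I(q)$ count the pairs with $P_t\equiv P_s$ modulo $\ell$.
Let $\phi(x)$ be the number of $s$ such that $P_s$ reduces to the characteristic
polynomial of $x\in X_\ell$. Lemma~\ref{lm-cheb} and~(\ref{eq-count}) give
$I_\ell\ll q^2\ell^{-g}+(q\ell^{2g^2}I_\ell)^{1/2}$, so that
$I_\ell\ll q^2\ell^{-g}+q\ell^{2g^2}$. Take $\ell\asymp q^{1/(2g^2+g)}$.

(2) We use Heath-Brown's square sieve, as is done for Frobenius fields
in~\cite{CFM}. Let $\delta_t$ be the discriminant of $P_t^+$, let
$L=q^{1/\gamma}$, and let $\mathcal{L}$ be the set of primes $\ell\neq p$ in
$[L,2L]$. Since $\mathfrak{S}_g$ has only one subgroup of index $2$, for the
pairs in question $\delta_t\delta_s$ is a non-zero square. It has size
$q^{O(1)}$, hence $O(1)$ prime factors in $\mathcal{L}$. So the number of these
pairs is
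$$
\ll\frac{1}{|\mathcal{L}|^2}\sum_{t,s\in U(\Fp_q)}
\Bigl(\sum_{\ell\in\mathcal{L}}\Bigl(\frac{\delta_t\delta_s}{\ell}\Bigr)\Bigr)^2
=\frac{1}{|\mathcal{L}|^2}\sum_{\ell,\ell'\in\mathcal{L}}
\Bigl(\sum_{t\in U(\Fp_q)}\Bigl(\frac{\delta_t}{\ell\ell'}\Bigr)\Bigr)^2 .
$$
By Pellet's formula, the Legendre symbol of the discriminant of a monic
$Q\in\Fp_\ell[T]$ of degree $g$ is $(-1)^g\mu(Q)$, and this has mean zero
because $g\geq 2$. For $\ell\neq\ell'$, Lemma~\ref{lm-cheb} and~(\ref{eq-count})
therefore bound the sum over $t$ by $O(qL^{-2}+\sqrt{q}L^{2g^2+g})=O(qL^{-2})$.
The terms $\ell=\ell'$ contribute $O(q^2L^{-1}\log L)$.
\end{proof}

\section{The Hasse--Witt determinant}\label{sec-hasse}

The determinant of the Hasse--Witt matrix of $C_t$ is the polynomial
$$
H(t)=\det\bigl([x^{ip-j}]\,f(x)^\nu(x-t)^\nu\bigr)_{1\leq i,j\leq g}\in\Fp_p[t],
$$
of degree at most $g\nu$ (see~\cite{Ma}). The curve $C_t$ is ordinary if and
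only if $H(t)\neq 0$. When $H\neq 0$, put $h_\tau=\ord_\tau H$ for $\tau\in\Fb$
and $h_\infty=g\nu-\deg H$, so that
\begin{equation}\label{eq-total}
\sum_{\tau\in\Pp^1(\Fb)}h_\tau=g\nu .
\end{equation}
The next proof uses polynomial solutions of the Picard--Fuchs equation, of the
kind studied by Varchenko~\cite{Va}. See Zhu~\cite{Zh} for the generic
ordinarity of other hyperelliptic pencils.

\begin{lemma}\label{lm-hasse}
If $p>2g$, then $H\neq 0$ and $h_\tau\leq g^2$ for all $\tau\in\Pp^1(\Fb)$.
\end{lemma}

\begin{proof}
Put $d=\nu+g-1$, so that $2g-1\leq d<p$, and let
$Q_i(t)=[x^{ip-1}]f(x)^\nu(x-t)^d$ for $1\leq i\leq g$. The entries of the
matrix defining $H$ are $[x^{ip-1}]x^{j-1}f^\nu(x-t)^\nu$. Replacing $x^{j-1}$
by $(x-t)^{j-1}$ does not change the determinant. Hence $H$ is a non-zero
constant times the Wronskian of $Q_1,\ldots,Q_g$.

Let $Q=\sum c_iQ_i$, with $c_i\in\Fb$ not all zero, and let $\tau\in\Fb$. The
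rational function $G=f^\nu\sum c_ix^{-ip}$ satisfies
$-g\leq\deg G<\deg f^\nu$. Expand it at infinity as $G=\sum_r b_r(x-\tau)^r$.
Up to sign, $Q(t)$ is the residue at infinity of $G(x)(x-t)^d\,dx$, and so
$$
Q(t)=\sum_{l=0}^d\binom{d}{l}b_{-1-l}\,(\tau-t)^{d-l}.
$$
We claim that no $2g$ consecutive terms of $b_{-1},\ldots,b_{-1-d}$ vanish.
Suppose that $b_r=0$ for $-a-2g\leq r<-a$, where $0\leq a\leq\nu-g$, and let
$G_+=\sum_{r\geq -a}b_r(x-\tau)^r$. The operator $\mathcal{D}=2f\,d/dx+f'$
satisfies $\mathcal{D}(f^\nu R)=2f^{\nu+1}R'$, so it kills $G$. It maps
$(x-\tau)^r$ to a combination of the $(x-\tau)^j$ with $r-1\leq j\leq r+2g-1$.
Thus $\mathcal{D}G_+$ and $\mathcal{D}(G-G_+)$ have no exponent in common, and
$\mathcal{D}G_+=0$. It follows that $G_+=f^\nu R^p$ for a rational function $R$.
A finite pole of $R$ would be a pole of $G_+$ of order at least $p-\nu>a$, so
$R$ is a polynomial. As $\deg G_+<\deg f^\nu$, we get $G_+=0$. But then
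$\deg G<-2g$, a contradiction.

By the claim, $Q\neq 0$, $\ord_\tau Q\leq 2g-1$ and $\deg Q\geq d-2g+1$. So the
span of the $Q_i$ has a basis with orders $n_1<\cdots<n_g\leq 2g-1$ at $\tau$.
These are distinct modulo $p$, so the Wronskian is non-zero and has order
$\sum n_i-\binom{g}{2}\leq g^2$. In the same way, a basis with distinct degrees
shows that $\deg H\geq g(d-2g+1)=g\nu-g^2$.
\end{proof}

\section{Monodromy of the unit roots}\label{sec-unit}

In this section we assume $H\neq 0$. Let $U^o\subset U$ be the ordinary locus,
and let
$$
\rho:\pi_1(U^o)\longrightarrow\Zz_p^\times
$$
be the determinant of the lisse sheaf of rank $g$ with stalks
$H^1_{\mathrm{et}}(\bar{C}_t,\Zz_p)$. For $t\in U^o(\Fp_q)$, the number
$u_t=\rho(\frob_t)$ is the product of the $g$ roots of $P_t$ in $\bar{\Qq}_p$
which are units. In particular, it depends only on $P_t$.

We begin with a local computation. Let $E=\Fb((z))$ and $\Lambda=W(\Fb)[[z]]$,
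and let $\mathcal{O}$ be the $p$-adic completion of $\Lambda[1/z]$. Let $\sigma$
be the lift of Frobenius with $\sigma(z)=z^p$. We embed $\mathcal{O}$ in the
Witt ring $W(E)$ by sending $z$ to its Teichm\"uller representative $[z]$.

Let $\mathcal{B}$ be an abelian scheme of dimension $d$ over $\Fb[[z]]$ whose
Hasse--Witt determinant has finite order $h$. Take a basis of the
$\Lambda$-module $M=H^1_{\mathrm{cris}}(\mathcal{B})$ whose last $d$ vectors
lift a basis of the Hodge filtration. The $\sigma$-linear Frobenius then has a
matrix
\begin{equation}\label{eq-frob}
\Phi=\begin{pmatrix}A&pB\\ C&pD\end{pmatrix},\qquad A,B,C,D\in M_d(\Lambda),
\end{equation}
where $A$ lifts the Hasse--Witt matrix. Under Katz's
equivalence~\cite[Prop.~4.1.1]{Ka} between unit root $F$-crystals and $p$-adic
representations, the unit root part of $M\otimes\mathcal{O}$ corresponds to
$H^1_{\mathrm{et}}(\mathcal{B}_{\bar{E}},\Zz_p)$. Let $\rho_{\mathcal{B}}$ be
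the determinant of this representation. If the Frobenius of the unit root part
has determinant $\alpha$, then $\rho_{\mathcal{B}}^{-1}$ is the character by
which the Galois group of $E$ acts on a unit $y\in W(E^{\mathrm{sep}})$ with
$\sigma(y)=\alpha y$.

\begin{lemma}\label{lm-local}
We have $\rho_{\mathcal{B}}^{-1}=\vartheta^h\exp(p\lambda)$, where $\vartheta$
is a tame character of order $p-1$ and $\lambda$ is a $\Zz_p$-valued character
with the following properties.

\emph{(1)} For $m\geq 1$, the upper ramification breaks of $\lambda$ modulo
$p^{m-1}$ are at most $2hp^{m-1}$.

\emph{(2)} Modulo $p$, $\lambda$ is the Artin--Schreier character of
\begin{equation}\label{eq-abar}
\bar{a}=b+\Tr(XY^\sigma),
\end{equation}
where $b\in z^{-h}\Fb[[z]]$, and $X$, $Y$ are the reductions of $A^{-1}B$,
$CA^{-1}$.
\end{lemma}

\begin{proof}
Put
$$
\nn=\Bigl\{\sum_{i\geq 1}p^iz^{-2h(p^i-1)}r_i\ \Big|\ r_i\in\Lambda\Bigr\},
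\qquad \mathcal{R}=\Lambda+\nn .
$$
Since $(p^i-1)+(p^j-1)\leq p^{i+j}-1$, the set $\mathcal{R}$ is a $p$-adically
closed subring of $\mathcal{O}$, $\nn$ is a closed ideal of it, and $1+\nn$ is a
group. Since $p+1\leq 2(p-1)$, we have
\begin{equation}\label{eq-incl}
pz^{-h(p+1)}\sigma(\mathcal{R})\subset\nn .
\end{equation}
Write $\det A=z^h\epsilon(1+pz^{-h}r)$ with $\epsilon\in\Lambda^\times$ and
$r\in\Lambda$. This shows that $A^{-1}\in z^{-h}M_d(\mathcal{R})$.
By~(\ref{eq-incl}), the map
$$
\Xi\longmapsto(C+pD\Xi^\sigma)(1+pA^{-1}B\Xi^\sigma)^{-1}A^{-1}
$$
sends $z^{-h}M_d(\mathcal{R})$ to itself. It is a $p$-adic contraction, so it
has a fixed point $\Xi$, which reduces to $Y$. The columns of
$\left(\begin{smallmatrix}1\\ \Xi\end{smallmatrix}\right)$ span the unit root
part, on which Frobenius has matrix $A+pB\Xi^\sigma$. Therefore
$$
\alpha=z^h\epsilon\beta,\qquad
\beta=(1+pz^{-h}r)\det(1+pA^{-1}B\Xi^\sigma)\in 1+\nn .
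$$
The factor $z^h$ gives the character $\vartheta^h$. The unit $\epsilon$ gives an
unramified, hence trivial, character. Put $a=p^{-1}\log\beta$. If
$\sigma(w)-w=a$, then $y=\exp(pw)$ satisfies $\sigma(y)=\beta y$. So $\beta$
gives $\exp(p\lambda)$, where $\lambda$ is the Artin--Schreier--Witt character
of $a$. Reducing $a$ modulo $p$, we get~(2).

For $j\geq 1$ and $v=v_p(j)$, we have $jp^v\leq p^{j-1}$, since $p\geq 3$. Hence
$(\beta-1)^j/j$ is a sum of terms in $p^{i-v}z^{-e}\Lambda$ with $i\geq j$ and
$e\leq 2hjp^{i-j+1}\leq 2hp^{i-v}$. It follows that, modulo
$\Lambda+p^{m-1}\mathcal{O}$, the element $a$ is a finite sum of terms
$p^i[cz^{-e}]$ with $c\in\Fb$, $0\leq i\leq m-2$ and $0<e\leq 2hp^{i+1}$.
Elements of $\Lambda$ give the trivial character. By the Schmid--Witt conductor
formula (see~\cite[Prop.~3.3]{KW}), the character of $p^i[cz^{-e}]$ modulo
$p^{m-1}$ has breaks at most $p^{m-2-i}e\leq 2hp^{m-1}$. This proves~(1).
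\end{proof}

\begin{proposition}\label{pr-swan}
Let $\chi$ be a complex character of $(\Zz/p^m\Zz)^\times$, with $m\geq 1$. If
$\chi\circ\rho$ is non-trivial on $\pi_1(\bar{U}^o)$, then
$$
\Bigl|\sum_{t\in U^o(\Fp_q)}\chi(u_t)\Bigr|\leq 2gp^m\sqrt{q}.
$$
\end{proposition}

\begin{proof}
We claim that the Swan conductor of $\chi\circ\rho$ at any $\tau\in\Pp^1(\Fb)$
is at most $2h_\tau p^{m-1}$. For $\tau\in U(\Fb)$ this is Lemma~\ref{lm-local},
applied to the Jacobian.

If $f(\tau)=0$, put $z=t-\tau$. If $\tau=\infty$, put $z=1/t$ and pass to the
quadratic twist $y^2=f(x)(1-zx)$, which changes $\rho$ by a tame character. In
both cases the equation defines a double cover of $\Pp^1$ over $\Fb[[z]]$ whose
special fibre is irreducible with one node, and whose Hasse--Witt determinant
has order $h_\tau$. Its Jacobian is semi-abelian. Let
$$
0\to\mathbf{G}_m\to\mathcal{G}\to\mathcal{B}\to 0
$$
be the Raynaud extension~\cite[Ch.~II--III]{FC}. The Jacobian and $\mathcal{G}$
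have the same $p$-Lie algebra, and the $p$-operation is invertible on the Lie
algebra of $\mathbf{G}_m$. So the Hasse--Witt determinant of $\mathcal{B}$ has
order $h_\tau$. The group of $\bar{E}$-points of the Jacobian is
$\mathcal{G}(\bar{E})/\Zz$, so its \'etale $p$-adic Tate module is an extension
of the trivial module $\Zz_p$ by that of $\mathcal{B}$. The two determinants
agree, and the claim follows from Lemma~\ref{lm-local} again.

The curve $\bar{U}^o$ is $\Pp^1$ minus at most $2g+1+g\nu$ points.
By~(\ref{eq-total}), Weil's bound for the sum is at most
$$
(2g-1+g\nu+2g\nu p^{m-1})\sqrt{q}\leq 2gp^m\sqrt{q}.\qedhere
$$
\end{proof}

\begin{proposition}\label{pr-index}
The index of $\rho(\pi_1(\bar{U}^o))$ in $\Zz_p^\times$ is bounded in terms of
$g$ only. It is at most $g^2$ if $p>4g^2+2g+1$.
\end{proposition}

\begin{proof}
We first check that the index is finite. For $q$ a large power of $p$, the
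bound~(\ref{eq-regular}), Lemma~\ref{lm-fields} and
Proposition~\ref{pr-ell}~(1) provide regular $t,s\in U^o(\Fp_q)$ with
$K_t\neq K_s$. By Lemma~\ref{lm-crit}, the element $u_t/u_s$ of
$\rho(\pi_1(\bar{U}^o))$ is not a root of unity. An infinite closed subgroup of
$\Zz_p^\times$ has finite index.

There are only $O(1)$ pairs $(p,f\bmod p)$ with $p\leq 4g^2+2g+1$, so we may now
assume $p>4g^2+2g+1$. Then $g\nu>(2g+1)g^2$. By~(\ref{eq-total}) and
Lemma~\ref{lm-hasse}, there is $\tau\in U(\Fb)$ such that $h=h_\tau$ satisfies
$1\leq h\leq g^2$. Note that
\begin{equation}\label{eq-room}
p-1-2h\geq 2h+2g .
\end{equation}
We will show that, at this point, the element $\bar{a}$ of~(\ref{eq-abar}) is
not of the form $\xi^p-\xi$ with $\xi\in E$. Then $\lambda$ is onto, and the
image of the inertia group has index $\gcd(h,p-1)\leq g^2$.

\emph{Step 1: the connection.} Lift the curve to $\Lambda$ by $t=[\tau]+z$, so
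that $M$ is its de Rham cohomology. The Gauss--Manin derivative satisfies
$$
\nabla\bigl((x-t)^j\,dx/y\bigr)=(\tfrac12-j)(x-t)^{j-1}\,dx/y .
$$
Hence the classes $\omega_j=\nabla^{j-1}((x-t)^{g-1}dx/y)$, $1\leq j\leq g$,
form a basis of the Hodge filtration. A residue computation at the point $(t,0)$
shows that the cup product of $dx/y$ and $\nabla(dx/y)$ is $\pm 2/f(t)$, a unit.
Take a symplectic basis of $M$ ending with $\omega_1,\ldots,\omega_g$, and let
$-\Gamma$ be the matrix of $\nabla$, with $g\times g$ blocks $\Gamma_{ij}$. It
lies in the symplectic Lie algebra. With $(e_j)$ the standard column vectors, we
get
$$
\Gamma_{12}=\eta\,e_ge_g^T\quad(\eta\in\Lambda^\times),\qquad
\Gamma_{22}=-\Gamma_{11}^T,\qquad \Gamma_{22}e_j=-e_{j+1}\quad(j<g).
$$
Frobenius multiplies the cup product by $p$, so
$S=\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$ is symplectic.
Frobenius is also horizontal, which means
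$\Phi'=\Gamma\Phi-pz^{p-1}\Phi\Gamma^\sigma$. Dividing the last $g$ columns by
$p$, we find
\begin{equation}\label{eq-horiz}
S'\equiv\Gamma S\pmod{z^{p-1}}.
\end{equation}
From now on we work modulo $p$, and $O(z^j)$ denotes a term with entries in
$z^j\Fb[[z]]$.

\emph{Step 2: the polar part of $Y$.} As $S$ is symplectic, $Y$ is symmetric and
$A^{-T}=D-CX=D-YB$. Hence $A^{-1}$, $X$ and $Y$ have poles of the same order
$\kappa$, with $1\leq\kappa\leq h$, and the rank of the leading coefficient of
$Y$ is at most that of the leading coefficient of $X$. By~(\ref{eq-horiz}),
\begin{equation}\label{eq-xprime}
X'=A^{-1}\Gamma_{12}A^{-T}+O(z^{p-1-2h})
=\eta\,(A^{-1}e_g)(A^{-1}e_g)^T+O(z^{p-1-2h}).
\end{equation}
Since $p\nmid\kappa$, the leading coefficient of $X$ has rank one. So does that
of $Y$, and therefore
$$
Y^\sigma=z^{-\kappa p}\bigl(vv^T+O(z^p)\bigr)
$$
for some non-zero $v\in\Fb^g$.

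\emph{Step 3: a non-vanishing statement.} Put $w=A^{-T}v$.
By~(\ref{eq-horiz}), we have $w'=(\Gamma_{22}-Y\Gamma_{12})w+O(z^{p-1-2h})$, so
that
$$
w_{i-1}=-w_i'+w_g\,O(z^{-h})+O(z^{p-1-2h})\qquad(2\leq i\leq g).
$$
If $\ord w_g\geq h+g$, then descending induction and~(\ref{eq-room}) give
$\ord w_i\geq i$ for all $i$. Evaluating $v=A^Tw$ at $z=0$ then gives $v=0$,
which is false. Thus $\ord w_g<h+g$.

\emph{Step 4: conclusion.} The matrix $Y^\sigma$ has derivative zero,
so~(\ref{eq-xprime}) gives
$$
\bar{a}'=b'+z^{-\kappa p}\bigl(\eta w_g^2+O(z^{p-1-2h})\bigr).
$$
By Step~3 and~(\ref{eq-room}), the second term has order at most
$-p+2h+2g-2<-h-1$, whereas $\ord b'\geq-h-1$. Hence $\ord\bar{a}'<-h-1$. On the
other hand $\ord\bar{a}\geq-h(p+1)$, and $h<p$. If $\bar{a}=\xi^p-\xi$, this
forces $\ord\xi\geq-h$, and then $\bar{a}'=-\xi'$ has order at least $-h-1$.
This contradiction ends the proof.
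\end{proof}

\section{Proof of Theorem~\ref{th-pairs}}\label{sec-pairs}

In view of Proposition~\ref{pr-ell}~(1), we may assume that $H\neq 0$ and
$n\geq 2$. Whether $C_t$ is ordinary depends only on $P_t$, so the non-ordinary
fibres contribute at most $(g\nu)^2\ll q$ to $I(q)$.

Suppose first that $n\geq 3$, and let $m=\lfloor n/3\rfloor$. For ordinary
fibres, $P_t=P_s$ implies $u_t\equiv u_s$ modulo $p^m$. By
Proposition~\ref{pr-index}, Proposition~\ref{pr-swan} applies to all but $O(1)$
characters modulo $p^m$. So the ordinary fibres contribute at most
$$
\frac{1}{\varphi(p^m)}\sum_{\chi\bmod p^m}
\Bigl|\sum_{t\in U^o(\Fp_q)}\chi(u_t)\Bigr|^2
\ll q^2p^{-m}+p^{2m}q\ll q^2p^{-m},
$$
as required.

For $n=2$ we need to know that $H$ is not close to an algebraic function of
small degree.

\begin{lemma}\label{lm-indep}
There is $c_g>0$ such that, if $H\neq 0$ and $1\leq J\leq c_g\sqrt{p}$, the
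polynomials $t^iH(t)^j$ with $0\leq i,j\leq J$ are linearly independent over
$\Fb(t^p)$.
\end{lemma}

\begin{proof}
We first describe a differential equation for $H$. On the projective line $Y_0$
over $\Fb$ with coordinate $\sqrt{t}$, the family is everywhere semistable. Its
logarithmic de Rham cohomology is a vector bundle $\mathcal{H}$ with a
logarithmic connection whose residues are nilpotent. The forms $x^i\,dx/y$,
$0\leq i<g$, are a basis of the Hodge subbundle away from $\infty$, and their
products with $\sqrt{t}$ are a basis at $\infty$. Hence
$\mathcal{H}\simeq\mathcal{O}(1)^g\oplus\mathcal{O}(-1)^g$, and the exterior
product $\Omega$ of these forms is a global section of $\bigwedge^g\mathcal{H}$
which vanishes at $\infty$.

Let $\nabla$ be the covariant derivative along $d/dt$. Let $r\ll 1$ be minimal
such that $\Omega,\ldots,\nabla^r\Omega$ are dependent over the function field,
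and let $L$ be the resulting monic differential operator of order $r$. Let
$\mathcal{N}\subset\bigwedge^g\mathcal{H}$ be the subbundle generically spanned
by the $\nabla^i\Omega$. It is stable under the connection. In the above
splitting, the coordinates of $\Omega,\ldots,\nabla^r\Omega$ have $O(1)$ poles,
hence degree $O(1)$. By Cramer's rule, the coefficients of $L$ have degree
$O(1)$. For the same reason, at each point the matrix expressing
$(\nabla^i\Omega)_{i<r}$ in a local basis of $\mathcal{N}$, and its inverse,
have poles of order $O(1)$.

The $g$ components
$$
G(x)\,dx/y\longmapsto[x^{ip-1}]\,G(x)f(x)^\nu(x-t)^\nu
$$
of the Cartier operator are horizontal linear forms on the generic fibre of
$\mathcal{H}$. Their exterior product sends $\Omega$ to $H$. Therefore $LH=0$.

Now suppose there is a non-trivial relation $\Theta(t,H)=0$, where $\Theta(T,Z)$
has coefficients in $\Fb[t^p]$ and degree at most $J<p$ in $T$ and in $Z$. Take
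one of minimal degree in $Z$. This degree is positive, and
$\partial_Z\Theta(t,H)\neq 0$. Choose $\tau\in\Fb^\times$ at which
$H\cdot\partial_Z\Theta(t,H)$ does not vanish, and let $\Theta_0\in\Fb[T,Z]$ be
obtained by replacing $t^p$ by $\tau^p$ in the coefficients. Hensel's lemma
gives a non-zero $w\in\Fb[[t-\tau]]$ with
$$
\Theta_0(t,w)=0,\qquad w\equiv H\pmod{(t-\tau)^p}.
$$
Let $Y_1$ be the smooth projective curve with function field $\Fb(\sqrt{t},w)$.
It is a separable cover of $Y_0$ of degree at most $J$. Its genus is $O(J^2)$,
and $w$ has degree $O(J)$ on it. As $dt$ has $O(J^2)$ zeros, the derivatives
$w^{(i)}$ for $i\leq r$, and hence $Lw$, have degree $O(J^2)$. But $Lw=L(w-H)$
vanishes to order at least $p-O(1)$ at a point above $\tau$. If $c_g$ is small
enough, it follows that $Lw=0$.

Consequently $\nabla^i\Omega\mapsto w^{(i)}$ defines a non-zero horizontal
rational section $\phi$ of the pullback of $\mathcal{N}^\vee$ to $Y_1$. Its
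order at any point is $O(J^2)$ in absolute value. This order is also divisible
by $p$, because the residues are nilpotent. For $c_g$ small enough, $\phi$ is
therefore regular everywhere. Then $w=\phi(\Omega)$ is regular on $Y_1$ and
vanishes above $\infty$. So $w=0$, a contradiction.
\end{proof}

Let now $q=p^2$. By Manin's congruence~\cite{Ma}, we have
$u_t\equiv H(t)^{p+1}$ modulo $p$ for $t\in U^o(\Fp_q)$. It is thus enough to
show that, for each $c\in\Fp_p^\times$, the set
$$
Z_c=\{t\in\Fp_q\mid H(t)^{p+1}=c\}
$$
has $O(p^{3/2})$ elements. Let $J=\lfloor c_g\sqrt{p}\rfloor$. We may assume
$J\geq 1$, since otherwise $p$ is bounded.

Consider the identity
\begin{equation}\label{eq-aux}
\sum_{0\leq i,j\leq J}a_{ij}(x)\,x^{qi}H(x)^{(p+1)(J-j)}=0
\end{equation}
in unknown polynomials $a_{ij}\in\Fp_p[x]$ of degree less than $N$. It amounts
to $N+O(qJ)$ linear equations in $N(J+1)^2$ unknowns. So it has a non-zero
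solution with $N\ll q/J$. Put
$$
G(x,y)=\sum_{0\leq i,j\leq J}a_{ij}(x)\,(cH(x))^{J-j}\,y^iH(y)^j .
$$
For $t\in Z_c$, we have $x^q\equiv t$ and $H(x)^p\equiv c/H(t)$ modulo
$(x-t)^p$. Thus~(\ref{eq-aux}) gives
\begin{equation}\label{eq-vanish}
G(x,t)\equiv 0\pmod{(x-t)^p}.
\end{equation}
By Lemma~\ref{lm-indep}, we have $(J+1)^2\leq p$, and the Wronskian of the
polynomials $y^iH(y)^j$ is non-zero. So the derivatives $(\partial_y^lG)(x,x)$
with $l<(J+1)^2$ do not all vanish. In other words,
$G=(y-x)^\mu G_1$ with $\mu<p$ and $G_1(x,x)\neq 0$. By~(\ref{eq-vanish}), every
$t\in Z_c$ is a root of $G_1(x,x)$. Hence
$$
|Z_c|\leq\deg G\leq N+J+Jg\nu\ll p^{3/2},
$$
which completes the proof of Theorem~\ref{th-pairs}.\qed

\section{Proof of Theorem~\ref{th-main}}

By Lemma~\ref{lm-fields} and Theorem~\ref{th-pairs},
\begin{equation}\label{eq-same}
|\{(t,s)\in R_q^2\mid K_t=K_s\}|\ll q^2\Delta^{-1}.
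\end{equation}
By Lemma~\ref{lm-crit}, a dependent tuple in $R_q^k$ has $K_{t_i}=K_{t_j}$ for
some $i<j$. Summing over $i$ and $j$ gives~(\ref{eq-main1}).

Given any $\ut\in U(\Fp_q)^k$, delete the coordinates which are not regular.
Then delete each remaining $t_j$ such that $K_{t_j}=K_{t_i}$ for some $i<j$.
What is left is independent, so $gk-r(\ut)$ is at most $g$ times the number of
deleted coordinates. From~(\ref{eq-regular}) and~(\ref{eq-same}) we obtain
$$
\sum_{\ut\in U(\Fp_q)^k}(gk-r(\ut))\ll kq^{k-1/\gamma}\log q+k^2q^k\Delta^{-1},
$$
which is~(\ref{eq-main3}). The left-hand side also bounds the number of
dependent tuples. Now~(\ref{eq-main2}) is trivial unless $k\leq q^{1/\gamma}$,
and in that range $k\Delta^{-1}\leq q^{-1/\gamma}$, because
$\gamma\geq 2(2g+1)$. This proves~(\ref{eq-main2}).\qed

\begin{proof}[Proof of Corollary~\ref{cor-set}]
For $q$ large we have $|R_q|\geq q/2$. By~(\ref{eq-same}) and Cauchy's
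inequality, there are $\gg\Delta$ distinct fields $K_t$ with $t\in R_q$. Choose
one parameter for each of them, and apply Lemma~\ref{lm-crit}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-add}]
By Lemma~\ref{lm-crit}, an exceptional tuple has a coordinate which is not
regular, or two regular coordinates with the same field $K_t$, or two with the
same field $K_t^+$. These cases are counted by~(\ref{eq-regular}),
(\ref{eq-same}) and Proposition~\ref{pr-ell}~(2) respectively.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDKL} A. Bailleul, L. Devin, D. Keliher and W. Li, \emph{Exceptional
biases in counting primes over function fields}, J. London Math. Soc. 109
(2024); arXiv:2302.13665.

\bibitem{CFJ} B. Cha, D. Fiorilli and F. Jouve, \emph{Independence of the zeros
of elliptic curve $L$-functions over function fields}, Int. Math. Res. Not.
(2017).

\bibitem{Ch} N. Chavdarov, \emph{The generic irreducibility of the numerator of
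the zeta function in a family of curves with large monodromy}, Duke Math. J. 87
(1997), 151--180.

\bibitem{CFM} A. C. Cojocaru, \'E. Fouvry and M. R. Murty, \emph{The square
sieve and the Lang--Trotter conjecture}, Canad. J. Math. 57 (2005).

\bibitem{DS} B. Dwork and S. Sperber, \emph{Logarithmic decay and
overconvergence of the unit root and associated zeta functions}, Ann. Sci.
\'Ecole Norm. Sup. 24 (1991).

\bibitem{FC} G. Faltings and C-L. Chai, \emph{Degeneration of abelian
varieties}, Springer, 1990.

\bibitem{Gi} K. Girstmair, \emph{Linear relations between roots of
polynomials}, Acta Arith. 89 (1999).

\bibitem{Ha} C. Hall, \emph{Big symplectic or orthogonal monodromy modulo
$\ell$}, Duke Math. J. 141 (2008).

\bibitem{HB} D. R. Heath-Brown, \emph{An estimate for Heilbronn's exponential
sum}, in Analytic number theory, Vol.~2, Birkh\"auser, 1996.

\bibitem{Ka} N. Katz, \emph{$p$-adic properties of modular schemes and modular
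forms}, in Lecture Notes in Math. 350, Springer, 1973.

\bibitem{KM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves},
Ann. of Math. Studies 108, 1985.

\bibitem{KS} N. Katz and P. Sarnak, \emph{Random matrices, Frobenius
eigenvalues, and monodromy}, A.M.S. Colloquium Publ. 45, 1999.

\bibitem{KW} M. Kosters and D. Wan, \emph{Genus growth in $\Zz_p$-towers of
function fields}, Proc. Amer. Math. Soc. 146 (2018); arXiv:1703.05420.

\bibitem{K1} E. Kowalski, \emph{The large sieve and its applications},
Cambridge Tracts in Math. 175, 2008.

\bibitem{K2} E. Kowalski, \emph{The large sieve, monodromy and zeta functions
of algebraic curves, II: independence of the zeros}, Int. Math. Res. Not.
(2008); references are to arXiv:0807.2118.

\bibitem{Kr} J. Kramer-Miller, \emph{The monodromy of unit-root
$F$-isocrystals with geometric origin}, Compos. Math. 158 (2022);
arXiv:1812.02803.

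\bibitem{Ma} Yu. I. Manin, \emph{The Hasse--Witt matrix of an algebraic curve},
Izv. Akad. Nauk SSSR Ser. Mat. 25 (1961).

\bibitem{MS} V. K. Murty and J. Scherk, \emph{Effective versions of the
Chebotarev density theorem for function fields}, C. R. Acad. Sci. Paris 319
(1994).

\bibitem{PG} C. Perret-Gentil, \emph{Roots of $L$-functions of characters over
function fields, generic linear independence and biases}, Algebra Number Theory
14 (2020).

\bibitem{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}, Experiment.
Math. 3 (1994).

\bibitem{ST} A. N. Shankar and J. Tsimerman, \emph{Unlikely intersections in
finite characteristic}, Forum Math. Sigma 6 (2018); arXiv:1610.03552.

\bibitem{Va} A. Varchenko, \emph{Hyperelliptic integrals modulo $p$ and
Cartier--Manin matrices}, arXiv:1806.03289.

\bibitem{Zh} H. J. Zhu, \emph{Construction of generically ordinary families of
hyperelliptic curves}, arXiv:2606.31783.

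\end{thebibliography}

\end{document}
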